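\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}_\Pi}
\newcommand{\Core}{\mathcal{S}}
\newcommand{\Types}{\mathcal{T}}
\newcommand{\PTAS}{\textsf{PTAS}}
\newcommand{\QPTAS}{\textsf{QPTAS}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\QP}{\textsf{QP}}

\begin{document}

\title{Which Subsets of Polygons Can Be Approximated?\\
   A Trichotomy for Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Given polygons in the plane, we want the largest subset whose
    intersection graph has a fixed hereditary property. We classify
    all such problems. If the property forbids some clique and some
    biclique, there is a quasi-polynomial time approximation
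    scheme. If it forbids a clique but allows all bicliques, some
    constant factor is \NP-hard, while a polylogarithmic factor is
    achievable in quasi-polynomial time. If it allows all cliques, and
    the problem is not trivial, then no factor $2^{\log^{1-\delta} n}$
    is achievable in quasi-polynomial time, unless
    $\NP \subseteq \QP$. Thus sparsity, which Har-Peled proposed as a
    sufficient condition for an approximation scheme, is also
    necessary.
\end{abstract}

\section{Introduction}

Let $\mathcal{P}$ be a set of $m$ simple polygons, of total complexity
$n$, and let $G$ be their intersection graph. The graphs that arise in
this way are the \emph{string graphs}. A graph property $\Pi$ is
\emph{hereditary} if it is preserved under vertex deletion. We study
the problem \textsc{Max-}$\Pi$, of finding a largest subset of
$\mathcal{P}$ that induces a graph in $\Pi$. Its optimal value is
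denoted by $\opt(G)$.

For general graphs, the choice of $\Pi$ hardly matters. All nontrivial
cases are \NP-hard \cite{LY80}, and all are very hard to approximate
\cite{LuY93}. For polygons the choice matters a great deal, and our
goal is to determine how.

\paragraph{Independent sets.}
Adamaszek and Wiese \cite{AW13,AW14} found a quasi-polynomial time
approximation scheme (\QPTAS) for the heaviest independent set of
rectangles, and then of polygons with few vertices. Har-Peled
\cite{H14} removed the restriction on the number of vertices; see also
the joint version \cite{AHW19}. The scheme was recast for connected
subgraphs of a planar graph \cite{PLW20}, and Bonnet and Chang
\cite{BC26} recently obtained one that needs only the intersection
graph. In polynomial time, a ratio of $m^\eps$ is known
\cite{FP11,CPW24}.

\paragraph{Sparse subsets.}
Har-Peled \cite{H14} also showed that the method reaches beyond
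independent sets. His scheme is for hereditary properties that force a
strictly subquadratic number of edges. It assumes that the property is
closed under disjoint union and can be checked in exponential time,
that no polygon contains another, and that any two boundaries cross
$O(1)$ times. Sparse properties also admit subexponential exact
algorithms on string graphs \cite{NOPRLW21}.

\paragraph{Dense subsets.}
Hardness results are known for particular dense properties. Maximum
clique is \NP-hard for strings \cite{MP92} and even for rays
\cite{CCL13}, and it is \textsf{APX}-hard for ellipses
\cite{AW05}. Okrasa and Rz\k{a}\.zewski \cite{OR20} proved exponential
lower bounds for several homomorphism problems on string graphs. These
results leave open whether some dense properties have approximation
schemes.

\paragraph{Our results.}
We show that, apart from the trivial cases, none does. Call $\Pi$
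\emph{sparse} if $K_t \notin \Pi$ and $K_{t,t} \notin \Pi$, for some
$t$. If $\Pi$ contains all string graphs, then \textsc{Max-}$\Pi$ is
trivial. Every other hereditary property falls into exactly one of the
following classes. (Here $\QP$ is deterministic quasi-polynomial
time.)

\smallskip
\begin{compactenum}[\quad(A)]
    \item \textbf{Sparse properties.}  For every $\eps > 0$, there is
    a $(1-\eps)$-approximation in quasi-polynomial time
    (Theorem~\ref{thm:sparse}). None of the additional assumptions of
    \cite{H14} is needed. Examples are forests, planar graphs, and
    graphs with no $4$-cycle.

    \smallskip
    \item \textbf{All bicliques are allowed, but not all cliques.}
    For some $\eps > 0$, it is \NP-hard to find a
    $(1-\eps)$-approximation. A polylogarithmic factor is achievable
    in quasi-polynomial time (Theorem~\ref{thm:biclique}). Examples
    are bipartite, $3$-colorable, and triangle-free graphs.

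    \smallskip
    \item \textbf{All cliques are allowed.}  Every constant factor is
    \NP-hard. Moreover, for every $\delta > 0$, a quasi-polynomial
    time approximation within $2^{\log^{1-\delta} n}$ implies
    $\NP \subseteq \QP$ (Theorem~\ref{thm:clique}). Examples are
    chordal, perfect, and claw-free graphs, and graphs with no
    \emph{induced} $4$-cycle.
\end{compactenum}
\smallskip

\noindent
Unless $\NP \subseteq \QP$, the three classes are thus separated by
their approximability, and a nontrivial problem \textsc{Max-}$\Pi$ has
a \QPTAS{} if and only if $\Pi$ is sparse.

The main work is in (B) and (C). We know almost nothing about $\Pi$,
and the graphs it forbids may be huge. The gadgets must therefore be
extracted from $\Pi$ itself, and then wired together in a nonplanar
pattern without leaving the class of string graphs. For (C), we apply
the extremal argument of Lewis and Yannakakis \cite{LY80} to a maximal
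subclass of $\Pi$ that is closed under substitution, which lets us
amplify the gap. For (B), we lay two independent layers across each
other, and show that $\Pi$ always offers a way to pass a constraint
from one layer to the other. Part (A) is a short reduction to the known
scheme for independent set.

We do not settle the question, asked in \cite{H14}, of whether the
sparse problems have a \PTAS. We do show that it is a single
question. If one sparse property with infinitely many members has a
constant factor approximation in polynomial time, then all sparse
properties have a \PTAS{} (Theorem~\ref{thm:equiv}). Note also that our
algorithms for \textsc{Max-}$\Pi$ are for the unweighted problem,
whereas \cite{H14} considers weights. The lower bounds apply to both
versions.

\paragraph{Paper organization.}
Section~\ref{sec:draw} develops the operations on drawings that we
need. Section~\ref{sec:sparse} treats sparse
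properties. Sections~\ref{sec:clique} and~\ref{sec:biclique} treat
classes (C) and (B), respectively. Section~\ref{sec:end} lists some
open problems.

\section{Redrawing polygons and strings}
\label{sec:draw}

\subsection{Drawings}

A \emph{string} is a connected union of finitely many segments, and an
\emph{arc} is a simple polygonal path. A \emph{drawing} of a graph
assigns a string to each vertex, so that two vertices are adjacent
exactly when their strings meet.

We move freely between polygons, strings and arcs, by standard
polynomial time conversions. Given polygons, triangulate their
arrangement, and replace each polygon by the edges it contains. Given
strings, redraw their arrangement with straight edges on a grid of
polynomial size, and replace each string by a spanning tree of it, with
one private pendant edge added. Thickening these trees slightly gives
simple polygons. Alternatively, walking around the trees, each at its
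own small distance, gives arcs in general position. In particular, only
the combinatorial size of a drawing matters, since coordinates can be
assigned at the end.

\subsection{Pulling arcs along a path}

Consider arcs in general position, and a directed simple polygonal path
$\gamma$ that crosses them transversally, $p$ times in total. Replace
each crossing by a thin finger, which follows one side of $\gamma$ to
its end, turns around the endpoint, and returns along the other
side. Nest the fingers so that the later crossings are on the
outside. We call this \emph{pulling along $\gamma$}. The following is
immediate from the construction.

\begin{lemma}
    \label{lem:pull}
    Pulling along $\gamma$ changes the arcs only in an arbitrarily
    thin neighborhood of $\gamma$, and neither creates nor destroys
    crossings between them. The part of $\gamma$ after its last
    crossing becomes a \emph{ribbon} of $2p$ parallel strands. The
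    arcs with a strand in the ribbon are exactly those crossed by
    $\gamma$, and both outer strands belong to the arc crossed last.
\end{lemma}

\begin{lemma}
    \label{lem:move}
    Let $c$ be an arc in a drawing by arcs. Let $T$ be an arc, and let
    $O$ be a finite family of arcs and polygonal disks, such that $c$,
    $T$ and the members of $O$ are pairwise disjoint. In polynomial
    time, one can compute a drawing of the same graph in which $c$ is
    replaced by $T$, and nothing changes on the members of $O$.
\end{lemma}

\begin{proof}
    Disjoint arcs and disks do not separate the plane. Hence there is
    a simple path $\gamma$, of polynomial complexity, that begins with
    $c$, ends with $T$, and avoids $O$. After a perturbation, the
    other arcs cross it transversally. Pull along the part of $\gamma$
    that follows $c$, so that no arc crosses this part any more. Next,
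    slide the crossings on $c$ forward along $\gamma$, keeping their
    order, until they all lie on $T$. This is again done with nested
    fingers, placed inside the previous ones. Finally, replace $c$ by
    $T$.
\end{proof}

\subsection{Substitution}

To \emph{substitute} graphs $H_v$ into the vertices $v$ of a graph $G$,
take their disjoint union, and add all edges between $H_u$ and $H_v$
for every edge $uv$ of $G$. If all the $H_v$ equal $H$, the result is
denoted by $G[H]$. This product is associative. We write $G^0 = K_1$
and $G^k = G[G^{k-1}]$. Substituting into a clique gives the
\emph{join}, denoted by $\vee$. Substituting edgeless graphs gives a
\emph{blow-up}. That string graphs are closed under substitution is
folklore, but we need a bound on the size.

\begin{lemma}
    \label{lem:subst}
    Given drawings of $G$ and of the graphs $H_v$, a drawing of their
    substitution can be computed in polynomial time. Given a drawing
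    of $G$ of size $n$, a drawing of $G^k$ can be computed in
    $n^{O(k)}$ time.
\end{lemma}

\begin{proof}
    Use drawings by arcs. Put a tiny copy of the drawing of $H_v$ at
    one end of the arc of $v$. Take a path that crosses every arc of
    this copy, say an $x$-monotone one, and then follows the arc of
    $v$. Pull the copy along this path. Two ribbons cross exactly when
    the corresponding arcs of $G$ do, so the resulting drawing is
    correct.

    Suppose that each path has at most $p$ crossings with its copy,
    where $p$ is polynomial in the size of the copies. Then every
    crossing of $G$ turns into at most $4p^2$ crossings. Hence passing
    from $G^{k-1}$ to $G^{k-1}[G]$ multiplies the number of arcs and
    crossings by $n^{O(1)}$.
\end{proof}

\section{\QPTAS{} for sparse properties}
\label{sec:sparse}

We rely on the following known results.

\begin{theorem}[\cite{H14,AHW19}]
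    \label{thm:mwis}
    For $m$ weighted polygons of total complexity $n$, a
    $(1-\eps)$-approximation to the heaviest independent set can be
    computed in $2^{\mathrm{poly}(\log m, 1/\eps)} n^{O(1)}$ time.
\end{theorem}

\begin{theorem}[Fox and Pach \cite{FP10,FP14}]
    \label{thm:fp}
    Fix $s$, and consider a string graph with $m \geq 3$ vertices and
    $e \geq 2$ edges.
    \begin{compactenum}[\quad(i)]
        \item It has a balanced separator of size
        $O(e^{3/4}\sqrt{\log e})$.
        \item If it has no $K_{s,s}$ subgraph, then $e = O(m)$.
        \item If it has no $K_s$, then its chromatic number is
        $(\log m)^{O(1)}$.
    \end{compactenum}
\end{theorem}

\begin{lemma}
    \label{lem:small}
    Let $\Pi$ be sparse and hereditary. Every string graph in $\Pi$
    with $m$ vertices has $O(m)$ edges. Moreover, for every $\eps > 0$
    there is a constant $C$, such that in every such graph one can
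    delete at most $\eps m$ vertices and leave components with at most
    $C$ vertices each.
\end{lemma}

\begin{proof}
    The graph has no $K_t$ and no induced $K_{t,t}$. By Ramsey's
    theorem, it has no $K_{s,s}$ subgraph, for some $s$ depending on
    $t$. By Theorem~\ref{thm:fp}, each of its induced subgraphs, with
    $m'$ vertices say, has $O(m')$ edges and a balanced separator of
    size $O(m'^{\,4/5})$. Applying these separators recursively, as in
    \cite{LT80}, until all components have at most $C$ vertices,
    deletes $O(m/C^{1/5})$ vertices.
\end{proof}

We now treat each small connected set of polygons as a single
object. This idea was used by Gartland et al.\ \cite{GLPPR21} for
graphs without long induced cycles. An additional step is needed here,
since $\Pi$ might not be closed under disjoint union.

\begin{lemma}
    \label{lem:reduce}
    Fix a sparse hereditary property $\Pi$ and $\eps > 0$. A
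    $(1-2\eps)$-approximation to \textsc{Max-}$\Pi$ can be computed in
    polynomial time, given an oracle that $(1-\eps)$-approximates the
    heaviest independent set of polygons.
\end{lemma}

\begin{proof}
    Take $C$ from Lemma~\ref{lem:small}, and let $H_1, \ldots, H_r$ be
    the connected graphs with at most $C$ vertices. Let
    $D \subseteq \mathbb{N}^r$ consist of the vectors $x$ for which
    the disjoint union of $x_i$ copies of $H_i$, over all $i$, is in
    $\Pi$. The set $D$ is closed downward. By Dickson's lemma, its
    complement has finitely many minimal elements. Let $M$ bound all
    their coordinates. Then, truncating the coordinates of a vector at
    $M$ does not affect its membership in $D$.

    Enumerate all pairs $(I,W)$ of the following kind. Here
    $I \subseteq \{1,\ldots,r\}$, and $W$ is a set of at most $rMC$
    polygons whose components are copies of graphs $H_i$ with
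    $i \notin I$. We require that $D$ contain the vector that counts
    these components outside $I$, and equals $M$ on $I$.

    For such a pair, consider every set of polygons that induces some
    $H_i$ with $i \in I$, and meets no polygon of $W$. Create an
    object for this set, namely the union of the strings of its
    members, with weight $|V(H_i)|$. These at most $m^C$ objects are
    again strings. Call the oracle on them, and output $W$ together
    with the polygons that make up the chosen objects. By truncation
    and downward closure, this set induces a graph in $\Pi$. Return
    the largest set found.

    To bound its size, apply Lemma~\ref{lem:small} to an optimal
    solution. Let $I$ consist of the indices of the graphs occurring
    at least $M$ times among the remaining components, and let $W$ be
    the union of the other components. This pair is enumerated, and
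    the components outside $W$ are pairwise disjoint objects. The
    output thus has at least $(1-\eps)^2 \opt(G)$ polygons.
\end{proof}

Together with Theorem~\ref{thm:mwis}, this gives the following.

\begin{theorem}
    \label{thm:sparse}
    For every sparse hereditary property $\Pi$ and every $\eps > 0$,
    there is an algorithm that computes a $(1-\eps)$-approximation to
    \textsc{Max-}$\Pi$ in $2^{\mathrm{polylog}\, m}\, n^{O(1)}$ time.
\end{theorem}

For each $\eps$, the algorithm uses a finite table of facts about
$\Pi$, so $\Pi$ need not even be decidable. If $\Pi$ is decidable and
closed under disjoint union, then $M = 1$ works, and the table can be
computed from $\eps$. Using \cite{BC26} in place of
Theorem~\ref{thm:mwis}, the algorithm needs only the intersection
graph.

\begin{theorem}
    \label{thm:equiv}
    Suppose that \textsc{Max-}$\Pi_0$ has a constant factor
    approximation in polynomial time, for some sparse hereditary
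    $\Pi_0$ with infinitely many members. Then, for every $\eps > 0$,
    there are polynomial time $(1-\eps)$-approximations for the
    heaviest independent set of polygons, and for \textsc{Max-}$\Pi$
    for every sparse hereditary $\Pi$.
\end{theorem}

\begin{proof}
    By Ramsey's theorem, $\Pi_0$ contains all edgeless graphs. By
    Lemma~\ref{lem:small}, a constant fraction of any feasible
    solution is an independent set that can be found greedily. So
    independent set has a $\rho$-approximation, for a constant $\rho$.

    We now use the classical self-improvement argument
    \cite{GJ79}. Run this algorithm on $G^k$, using
    Lemma~\ref{lem:subst}. It finds an independent set of size
    $z \geq \alpha(G)^k/\rho$. The projection of this set to $G$ is
    independent, and so is its part in each copy of
    $G^{k-1}$. Recursing into the largest part produces $k$
    independent sets of $G$, the product of whose sizes is at least
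    $z$. The best of them is a $\rho^{1/k}$-approximation. Weights are
    handled by rounding them to integers bounded by $m/\eps$, and
    blowing up each vertex by its weight. Lemma~\ref{lem:reduce}
    completes the proof.
\end{proof}

\section{Properties that allow all cliques}
\label{sec:clique}

Let $\tau(\cdot)$ denote the size of a minimum vertex cover. Both of
our reductions start from the following.

\begin{theorem}[See \cite{CC06}]
    \label{thm:vc}
    There is a constant $\beta > 0$ such that, given a cubic graph
    $G_0$ with $N$ vertices and an integer $s$, it is \NP-hard to
    distinguish $\tau(G_0) \leq s$ from $\tau(G_0) \geq s + \beta N$.
\end{theorem}

In this section, $\Pi$ is hereditary, contains all cliques, and misses
some string graph. All constants may depend on $\Pi$.

\subsection{Choosing the gadget}

Consider the subclasses of $\Pi$ that are hereditary, closed under
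substitution, and contain all cliques. The cliques form such a class,
and so does the union of any chain of such classes. Fix a maximal one,
and call it $\Core$. Observe that $\Core$ is closed under joins.

It is convenient to pass to complements. Call a connected graph $J$
\emph{bad} if its complement $\overline{J}$ is a string graph that is
not in $\Core$. Bad graphs exist, since some string graph is not in
$\Core$, and $\Core$ is closed under joins. A bad graph has at least
two vertices.

The \emph{profile} of a connected graph $J$ at a vertex $c$ is the
non-increasing sequence of the sizes of the components of $J - c$. Such
sequences, padded with zeros, are well ordered
lexicographically. Following Lewis and Yannakakis \cite{LY80}, fix a
bad graph $J$ and a vertex $c$ with the smallest possible profile. Let
$h$ be the size of a largest component of $J - c$. Let $J_0$ be induced
by $c$ and this component, and let $J_1$ be induced by $c$ and all the
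other components. Fix a neighbor $d$ of $c$ in $J_0$.

The graph $\overline{J}$ itself may well belong to $\Pi$. The
maximality of $\Core$ makes up for this.

\begin{lemma}
    \label{lem:U}
    There are a nonempty graph $B \in \Core$ and an integer
    $\ell \geq 1$, such that $U = \overline{J} \vee B$ satisfies
    $U^\ell \notin \Pi$.
\end{lemma}

\begin{proof}
    Consider the induced subgraphs of the graphs
    $(\overline{J} \vee B)^\ell$, over all choices of $B$ and
    $\ell$. This class is hereditary, and contains both $\Core$ and
    $\overline{J}$. Any finite number of its members are induced
    subgraphs of a single $(\overline{J} \vee B)^\ell$, as $\Core$ is
    closed under joins. Their substitution is then an induced subgraph
    of $(\overline{J} \vee B)^{2\ell}$. So the class is closed under
    substitution, and by the maximality of $\Core$ it is not contained
    in $\Pi$. The claim follows as $\Pi$ is hereditary.
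\end{proof}

\subsection{The basic construction}

Given a cubic graph $G_0$ on the vertices $1, \ldots, N$, let $Y$ be
obtained by subdividing each edge twice. Then
$\tau(Y) = \tau(G_0) + 3N/2$. Orient the edges of $Y$ arbitrarily. Form
a graph $R$ by attaching \emph{gadgets} to $Y$ as follows.
\begin{compactenum}[\quad(i)]
    \item For each vertex $u$, add a copy of $J_1$, with $c$
    identified with $u$.
    \item For each edge $u \to v$, add a copy of $J_0$, with the edge
    $cd$ identified with $uv$.
\end{compactenum}
The vertices of $R$ that are not in $Y$ are the \emph{inner} vertices.

\begin{lemma}
    \label{lem:R:draw}
    A drawing of $\overline{R}$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
    We first draw $\overline{Y}$ by arcs. (Complements of subdivisions
    have long been used to prove hardness of maximum clique
    \cite{MP92}.) Vertex $i$ of $G_0$ is drawn as the \emph{tooth}
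    with corners $(0,-1)$, $(i,0)$, $(i,1)$. All teeth share a point.

    Consider an edge $ij$ of $G_0$, with $i < j$, subdivided into the
    path $i, x, y, j$. The arc of $x$ runs horizontally from abscissa
    $1/2$ to abscissa $N+1$, at a height in $(0,1)$ reserved for this
    edge, except for a detour over the tip of tooth $i$. The arc of
    $y$ runs just above it, and makes a further detour over the tip of
    tooth $j$. At its left end, it turns around the end of the arc of
    $x$, and continues just below that arc until it reaches tooth
    $i$. These two arcs are disjoint, the first misses only tooth $i$,
    and the second misses only tooth $j$. To the right of the teeth,
    extend each such pair of arcs side by side, so that every two
    pairs cross. This is a drawing of $\overline{Y}$. Let $T_u$ be the
    arc of $u \in V(Y)$.

    Now consider the gadget of an edge $u \to v$. Put a drawing of
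    $\overline{J_0}$ by arcs in a small private disk, far to the
    left. The arcs $c$ and $d$ are disjoint, because $cd$ is an edge
    of $J_0$. The arcs $T_u$ and $T_v$ are disjoint as well.

    Take a simple path in the disk that crosses all the inner arcs,
    and avoids $c$ and $d$. Such a path is obtained from a monotone
    one, by rerouting each crossing with $c$ or $d$ around an end of
    that arc. Continue the path outside the disk, so that it crosses
    every $T_w$ with $w \neq u,v$, at a point not on $T_u \cup T_v$,
    and then passes through a point $o$. The point $o$ lies on no
    $T_w$ and is common to all the gadgets, and their paths go through
    it in different directions. Pull the arcs of the gadget along this
    path. Every inner arc now meets every $T_w$ with $w \neq u,v$, and
    it meets the inner arcs of all other gadgets. These intersections
    occur in small disks, which we protect from further change.

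    Apply Lemma~\ref{lem:move} to the gadget twice. First move $c$
    onto $T_u$, protecting $d$ as well. Then move $d$ onto $T_v$,
    protecting $T_u$ as well. The inner arcs now have the required
    intersections with $T_u$, with $T_v$, and with each other. The
    copies of $J_1$ are treated in the same way, with a single
    move. Each gadget is processed separately, by at most three
    polynomial time operations, and the arcs $T_w$ never change.
\end{proof}

\begin{lemma}
    \label{lem:R}
    If $X$ is a vertex cover of $Y$, then
    $\overline{R} - X \in \Core$. If $X \subseteq V(R)$ and
    $|X| < \tau(Y)$, then $\overline{R} - X$ contains an induced
    $\overline{J}$.
\end{lemma}

\begin{proof}
    Let $X$ be a vertex cover, and let $K$ be a component of $R -
    X$. It has at most one vertex of $Y$. If it has such a vertex $u$,
    then the components of $K - u$ are those of $J_1 - c$, and
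    possibly others with at most $h-1$ vertices. The profile of $K$ at
    $u$ thus has no entry above $h$, and it has fewer entries equal to
    $h$ than the profile of $J$ at $c$. If $K$ has no vertex of $Y$,
    then it has at most $h$ vertices, and all entries of its profiles
    are below $h$. In both cases $K$ is not bad, by the choice of
    $J$. Since $\overline{K}$ is a string graph, by
    Lemma~\ref{lem:R:draw}, we get $\overline{K} \in \Core$. The graph
    $\overline{R} - X$ is the join of these graphs, which proves the
    first claim.

    For each edge $u \to v$, the gadgets of $u$ and of $u \to v$
    together induce a copy of $J$. Suppose that $X$ meets all these
    copies. Replace each inner vertex of $X$ by the vertex that plays
    $c$ in its gadget. The result is a vertex cover of $Y$, so
    $|X| \geq \tau(Y)$.
\end{proof}

\subsection{Amplifying the gap}

Let $G$ be the join of $\overline{R}$ and $|V(Y)|$ copies of $B$. Let
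$g = |V(G)|$ and $\kappa = g - \tau(Y)$. Then $g = O(N)$ and
$g \leq 2\kappa$.

\begin{lemma}
    \label{lem:power}
    For every $k \geq 1$, we have
    $\kappa^k \leq \opt(G^k) \leq \ell (2k)^\ell \kappa^k$.
\end{lemma}

\begin{proof}
    Deleting a minimum vertex cover of $Y$ from $G$ leaves a graph of
    $\Core$ with $\kappa$ vertices. Its $k$th power is an induced
    subgraph of $G^k$, and it lies in $\Core \subseteq \Pi$. This is
    the lower bound.

    Deleting fewer than $\tau(Y)$ vertices from $G$ leaves an induced
    $\overline{J}$ inside $\overline{R}$, and leaves some copy of $B$
    intact. So every set of more than $\kappa$ vertices of $G$
    contains an induced $U$.

    Let $f(k,j)$ be the largest size of a set of vertices of $G^k$
    with no induced $U^j$. Then $f(k,0) = 0$ and $f(0,j) \leq 1$. Take
    such a set $S$ in $G[G^{k-1}]$, for $j \geq 1$. Call a vertex of
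    $G$ \emph{rich} if the part of $S$ in its copy of $G^{k-1}$
    contains an induced $U^{j-1}$. An induced $U$ on rich vertices
    would give an induced $U[U^{j-1}] = U^j$ in $S$. Hence at most
    $\kappa$ vertices are rich, and
    \[
        f(k,j) \leq \kappa\, f(k-1,j) + g\, f(k-1,j-1).
    \]
    By induction,
    $f(k,j) \leq \sum_{i < j} \binom{k}{i} g^i \kappa^{k-i}$. Finally,
    $\opt(G^k) \leq f(k,\ell)$ by Lemma~\ref{lem:U}, and
    $g \leq 2\kappa$.
\end{proof}

\begin{theorem}
    \label{thm:clique}
    Let $\Pi$ be a hereditary property that contains all cliques but
    not all string graphs. It is \NP-hard to approximate
    \textsc{Max-}$\Pi$ within any constant factor. For any
    $\delta > 0$, it has no quasi-polynomial time approximation within
    $2^{\log^{1-\delta} n}$, unless $\NP \subseteq \QP$.
\end{theorem}

\begin{proof}
    Let $\kappa_0 = g - s - 3N/2$. In the first case of
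    Theorem~\ref{thm:vc} we have $\kappa \geq \kappa_0$. In the second
    case $\kappa \leq \kappa_0 - \beta N \leq (1-\beta')\kappa_0$, for
    a constant $\beta' > 0$. By Lemma~\ref{lem:power}, the values of
    $\opt(G^k)$ in the two cases are separated by a factor of
    \[
        \frac{(1-\beta')^{-k}}{\ell (2k)^\ell},
    \]
    which is $2^{\Omega(k)}$ for large $k$. By Lemmas~\ref{lem:R:draw}
    and~\ref{lem:subst}, polygons with intersection graph $G^k$ can be
    computed in $N^{O(k)}$ time. Taking $k$ to be a large constant
    gives the first claim. For the second, take
    $k = \lceil \log^{a} N \rceil$ with $a = 1/\delta$. Then
    $\log n = O(\log^{a+1} N)$, and so $\log^{1-\delta} n = o(k)$.
\end{proof}

\section{Properties that allow all bicliques}
\label{sec:biclique}

In this section, $\Pi$ is hereditary, contains every $K_{t,t}$, and
misses some clique. Strings can no longer cross at will, so the
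previous construction does not apply. Instead, we use two layers of
strings, $A$ and $B$. A string of one layer crosses almost all strings
of the other, and almost none of its own.

\subsection{Choosing the gadget}

Let $\Pi^*$ consist of the graphs all of whose blow-ups are in
$\Pi$. It is hereditary and closed under blow-ups, and it contains
$K_2$. Let $\omega \geq 2$ be the largest integer with
$K_\omega \in \Pi^*$. For a graph $P$, write
$P^+ = P \vee K_{\omega-2}$.

A \emph{pattern} is a bipartite graph with sides labeled $A$ and
$B$. The \emph{sum} of several patterns is their disjoint union,
together with all the edges between an $A$-vertex and a $B$-vertex of
different summands. Let $D_r$ be the pattern obtained from $K_{r,r}$ by
attaching a new pendant vertex to each vertex.

We define a gadget $J$, a finite set $\Types$ of patterns, an integer
$t$, and a graph $F \notin \Pi^*$. There are two cases.

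\paragraph{Case 1: $D_r^+ \notin \Pi^*$ for some $r$.}
Call a set of patterns \emph{harmless} if $P^+ \in \Pi^*$ for every sum
$P$ of its members, with repetitions allowed. List the nonempty induced
subpatterns of $D_r$. Start with those that use only one side, and
continue with the others by increasing size. The one-sided patterns
form a harmless set, since their sums are complete bipartite and
$K_\omega \in \Pi^*$. The whole list is not harmless.

Let $\Types$ be the longest harmless prefix of the list, and let $J$ be
the next pattern. Then $J$ has vertices on both sides, and all its
nonempty proper subpatterns are in $\Types$. For some $t$, the sum $P$
of $t$ copies of each member of $\Types \cup \{J\}$ satisfies
$P^+ \notin \Pi^*$. Set $F = P^+$.

\paragraph{Case 2: $D_r^+ \in \Pi^*$ for all $r$.}
Let $J$ be a triangle with one $A$-vertex, one $B$-vertex, and one
unlabeled vertex. Sums are defined as before, so an unlabeled vertex
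gains no new neighbors. Let $\Types$ consist of the two one-vertex
patterns, let $t = 1$, and let $F = J^+ = K_{\omega+1}$.

\medskip

A \emph{lead} for side $A$, in a drawing contained in a disk, is a
simple path that crosses all the arcs of $A$, crosses no other arc, and
ends on the boundary of the disk. Leads for $B$ are defined similarly.

\begin{lemma}
    \label{lem:leads}
    Each member of $\Types \cup \{J\}$ has a drawing by arcs in a
    disk, with disjoint leads for the two sides.
\end{lemma}

\begin{proof}
    This is clear for the triangle. For the other graphs it suffices
    to draw $D_r$, and then erase arcs. Draw $K_{r,r}$ with the
    vertical segments $\{i\} \times [0,r+1]$ on side $A$, and the
    horizontal segments $[0,r+1] \times \{i\}$ on side $B$, for
    $i = 1, \ldots, r$. The pendant of a vertical segment is a nearly
    vertical segment, which crosses it near its top and rises to
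    $y = r+2$. The pendants of the horizontal segments are placed
    symmetrically, on the right.

    The lead for $A$ has corners $(2/3,1/2)$, $(r+3/2,1/2)$ and
    $(r+3/2,r+1/2)$, and then continues to the right. The lead for $B$
    is its mirror image in the line $x = y$.
\end{proof}

Fix these drawings. The \emph{terminals} of $J$ are the two vertices,
one on each side, whose arcs are crossed last by the two leads.

\begin{lemma}
    \label{lem:safe}
    Let $P$ be a sum of members of $\Types$ and of copies of $J$,
    where at least one terminal was deleted from each copy of
    $J$. Then $P^+ \in \Pi^*$.
\end{lemma}

\begin{proof}
    In Case 1, all nonempty summands are in the harmless set
    $\Types$. In Case 2, the labeled vertices of $P$ induce a complete
    bipartite graph. Each unlabeled vertex has at most one neighbor,
    and no two of them share a neighbor. So $P$ is an induced subgraph
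    of some $D_r$.
\end{proof}

\subsection{The construction}

Given a cubic graph $G_0$ with $N$ vertices, define a graph $Z$ as
follows. Replace each vertex by a path of five $A$-vertices, and assign
its first, third and fifth vertex, the \emph{ports}, to the three
incident edges. Replace each edge by two adjacent $B$-vertices, and
connect them to the two ports assigned to this edge, one to each.

An independent set of $Z$ takes three vertices from a path only by
taking its ports, and it can always take the other two vertices
instead. If it takes both ports of an edge, then one of them can be
traded for a $B$-vertex. It follows that
$\alpha(Z) = \alpha(G_0) + 2N + 3N/2$. Since $Z$ has $8N$ vertices,
\[
    \tau(Z) = \tau(G_0) + 7N/2.
\]

The edges of $Z$ between $A$ and $B$ form a matching. Its other edges,
which we call \emph{internal}, form disjoint paths. Let $M = 8N + t$,
and take the following \emph{pieces}.
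\begin{compactenum}[\quad(i)]
    \item For each matching edge of $Z$, a copy of $J$, whose
    terminals are the ends of this edge.
    \item For each unmatched vertex of $Z$, that vertex by itself,
    which we also call a terminal.
    \item $M$ copies of each member of $\Types$, the \emph{fillers}.
\end{compactenum}
Let $G_1$ be the sum of all the pieces, with the internal edges of $Z$
added.

\begin{lemma}
    \label{lem:G1}
    A drawing of $G_1$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
    We draw on a vertical cylinder, which is an annulus in the
    plane. Give each piece its own column and its own row, and leave
    one column unused. Order the columns so that the vertices of each
    $A$-path of $Z$ are consecutive, in their order along the
    path. Order the rows so that the ends of each $B$-edge are
    consecutive. Both orders exist, as a piece has at most one vertex
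    of $Z$ on each side.

    Put the drawing of each piece in a small disk, on its row and just
    to the right of its column. Extend its lead for $A$ along the
    column, first up to the top of the cylinder, and then back down to
    the bottom on the side away from the disk. Extend its lead for $B$
    to the right along the row, once around the cylinder, stopping
    just short of its own lead for $A$. Pull the arcs of the piece
    along both leads.

    The two ribbons of a piece are disjoint, so the graph of the piece
    is unchanged. Ribbons of the same side are disjoint. Finally, the
    $A$-ribbon of each piece crosses the $B$-ribbon of every other
    piece. We thus have a drawing of the sum.

    By Lemma~\ref{lem:pull}, the terminals form both outer strands of
    their ribbons. An internal edge between $A$-vertices is therefore
    realized by a segment, above all the rows, that connects two
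    consecutive $A$-ribbons. An internal edge between $B$-vertices is
    realized by a segment, in the unused column, that connects two
    consecutive $B$-ribbons. In both cases the segment is added to the
    string of one of the two terminals, and it meets no third string.
\end{proof}

Let $G$ be the join of $G_1$ with $\omega - 2$ edgeless graphs, of $M$
vertices each, which we call the \emph{extra layers}. Let
$g = |V(G)| = O(N)$, and let $\kappa = g - \tau(Z)$.

\begin{lemma}
    \label{lem:G}
    The graph $G$ has an induced subgraph in $\Pi^*$ with $\kappa$
    vertices. Every set of more than $\kappa + t$ vertices of $G$
    contains an induced $K_{\omega+1}$ or an induced $F$.
\end{lemma}

\begin{proof}
    Delete a minimum vertex cover of $Z$. This destroys all internal
    edges, and removes a terminal from each copy of $J$. What remains
    of $G$ is a blow-up of a graph $P^+$ as in Lemma~\ref{lem:safe},
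    which proves the first claim.

    Now suppose that $G - X$ contains neither graph. We show that
    $\tau(Z) \leq |X| + t$. We may assume that $|X| \leq 8N$. Then
    every extra layer has a surviving vertex, and at least $t$ fillers
    of each type are intact.

    The set $X$ contains an end of every internal edge. Otherwise this
    edge, a one-vertex filler of the opposite side, and a vertex from
    each extra layer would form $K_{\omega+1}$. Hence any collection
    of intact pieces induces exactly its sum. It follows that fewer
    than $t$ copies of $J$ are intact, as otherwise we would find an
    induced $F$.

    Take the vertices of $Z$ that lie in $X$, and add one terminal
    from each copy of $J$ that has no terminal in $X$. This is a
    vertex cover of $Z$. Each added terminal is charged either to a
    non-terminal vertex of $X$ in the same copy, or to an intact
    copy. So the cover has at most $|X| + t$ vertices.
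\end{proof}

\begin{theorem}
    \label{thm:biclique}
    Let $\Pi$ be a hereditary property that contains all bicliques but
    not all cliques. There is a constant $\eps > 0$ such that
    computing a $(1-\eps)$-approximation to \textsc{Max-}$\Pi$ is
    \NP-hard. On the other hand, a $(\log m)^{O(1)}$-approximation can
    be computed in quasi-polynomial time.
\end{theorem}

\begin{proof}
    Neither $F$ nor $K_{\omega+1}$ is in $\Pi^*$. So there is a
    constant $q$ such that replacing every vertex by $q$ independent
    copies, in either of them, gives a graph outside $\Pi$. Let $G'$
    be obtained from $G$ by replacing every vertex with $Q$
    independent copies, for a constant $Q$ chosen below. By
    Lemmas~\ref{lem:G1} and~\ref{lem:subst}, polygons with
    intersection graph $G'$ can be computed in polynomial time.

    Given a feasible solution in $G'$, consider the vertices of $G$
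    that have at least $q$ copies in it. They contain no induced $F$
    or $K_{\omega+1}$. Lemma~\ref{lem:G} therefore gives
    \[
        Q \kappa \;\leq\; \opt(G') \;\leq\; Q(\kappa + t) + q g .
    \]
    Choose $Q$ so that $qg \leq Q \beta N/4$, and assume that $N$ is
    large enough that $t \leq \beta N/4$. Let
    $\kappa_0 = g - s - 7N/2$. In the first case of
    Theorem~\ref{thm:vc} we get $\opt(G') \geq Q\kappa_0$. In the
    second case we get $\opt(G') \leq Q(\kappa_0 - \beta N/2)$. Since
    $\kappa_0 = O(N)$, this is a constant gap.

    For the algorithm, note that $\Pi$ contains all edgeless
    graphs. By Theorem~\ref{thm:fp}(iii), an optimal solution contains
    an independent set of size $\opt(G)/(\log m)^{O(1)}$, where $G$ is
    now the input graph. So it suffices to apply
    Theorem~\ref{thm:mwis}.
\end{proof}

\section{Conclusions}
\label{sec:end}

Theorems~\ref{thm:sparse}, \ref{thm:clique} and~\ref{thm:biclique}
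cover every hereditary property that misses some string graph. To
locate such a property in the classification, one only has to ask
whether it contains all cliques, and whether it contains all
bicliques. In particular, unless $\NP \subseteq \QP$, the approximation
schemes of \cite{H14,AHW19} cannot be extended, for arbitrary polygons,
to any nontrivial hereditary property that is not sparse.

The existence of a \PTAS{} for sparse properties is not resolved
here. By Theorem~\ref{thm:equiv}, a constant factor approximation for
independent set would suffice. We also leave open the weighted version
of Theorem~\ref{thm:sparse}, and whether every property in class (B)
has a constant factor approximation in quasi-polynomial time. Finally,
our reductions use highly nonconvex polygons, and it would be
interesting to know whether the same classification holds for segments.

\end{document}
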